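\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\code}{\mathcal{C}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}
\newenvironment{pfof}[1]{\medskip\noindent\textbf{Proof of #1}\ \ }{\hfill$\square$\medskip}

\title{Universal Mechanisms for Multidimensional\\ Private Data Publication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

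\begin{abstract}
A data provider that guarantees differential privacy publishes once, for users whose beliefs and objectives it does not know. For a single count, one mechanism is optimal for all of them. For sums of magnitudes or vectors, none is. We show that universal optimality survives in approximate form, and we determine what it costs in privacy. When respondents contribute vectors of bounded Euclidean length, the \textit{Gaussian mechanism}, run at any fixed multiple above two of the budget, serves every user within constant factors of the best mechanism designed for that user under Gaussian differential privacy. This holds for every finitely supported prior and every loss that increases with distance, and the constants do not depend on the dimension. No mechanism achieves this with a multiple below two. When contributions are bounded in an arbitrary norm, the multiple that is necessary and sufficient is, up to constants, the norm's Banach--Mazur distance from Euclidean space. Under pure differential privacy in $d$ dimensions, it is at least of order $\sqrt d$ for every norm and at most of order $d$. These results answer a question of Brenner and Nissim.
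\end{abstract}

\section{Introduction}

An agency that releases a statistic under differential privacy has to serve many people with one release. Its users differ in what they already know and in what a mistake costs them. Each would like the agency to spend its privacy budget on a mechanism designed for him. The agency cannot oblige them all, because privacy losses accumulate across releases.

When the statistic is a single count, these interests do not conflict. Ghosh, Roughgarden, and Sundararajan (2012) show that the geometric mechanism is \textit{universally optimal}: it is best for every prior and every loss that increases with the size of the error. Schmutte and Yoder (2022) recast the provider's choice as a problem of information design, and extend this conclusion to all monotone decision problems.

But counts are the exception. Brenner and Nissim (2014) prove that no universally optimal mechanism exists for a sum of magnitudes, for a histogram, or even for two counts. They ask whether some \textit{approximate} form of universal optimality holds for such statistics, and whether it can be preserved when releases are combined. Schmutte and Yoder likewise conclude that with magnitude data the best mechanism must be computed case by case, and they leave multidimensional statistics open. Yet providers routinely publish vectors, usually by bounding each respondent's contribution and adding Gaussian noise. How much could a user gain if that mechanism were replaced by one built for him?

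We answer this question for sums of vectors in any dimension and any norm. We allow the common mechanism $\lambda$ times the privacy budget of the tailored ones, and ask that it serve every user within constant factors of his own optimum. The smallest such $\lambda$ is the \textit{price of universality}. An example shows what is at stake.

\begin{example}[Site Visits]\label{Ex}
A provider records each respondent's activity at $d$ sites, as a vector scaled to have length at most one. It publishes the total $\omega$ under $\mu$-Gaussian differential privacy by adding independent $N(0,1/\mu^2)$ noise to each coordinate.

A retailer knows that the total is one of two equally likely vectors, an integer distance $R$ apart, and wants to learn which. He errs with probability $\Phi(-\mu R/2)$, and no mechanism with the same budget would serve him better.

A health department knows that each site is either at its baseline or elevated by $R$, with all patterns equally likely, and it needs the whole list to be right. Suppose that $\mu R=1.5\sqrt{2\log d}$ and that $d$ is large. With the Gaussian mechanism, the department almost certainly gets some site wrong. With a mechanism designed for it, at the same budget, it almost certainly gets every site right (Lemma \ref{L:Tailored}). The gain from tailoring is thus unbounded.

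That gain disappears if the provider slightly more than doubles $\mu$. Theorem \ref{T:Gauss} shows that this is no accident of the example. Whatever a user knows, and however he weighs errors of different sizes, the Gaussian mechanism at the larger budget is within constant factors of his tailored optimum. The constants are the same for ten sites as for ten million.

Pure differential privacy behaves differently. Each retailer can still be served well by a mechanism that measures the direction he cares about. But serving the retailers of all directions at once requires multiplying a small budget by a factor of order $\sqrt d$ (Theorem \ref{T:Pure}).
\end{example}

Our results come in two groups. The first concerns Euclidean bounds on contributions. There, the price of universality under Gaussian differential privacy is exactly two: any larger multiple suffices for the Gaussian mechanism in every dimension (Theorem \ref{T:Gauss}), and no smaller multiple suffices for any mechanism (Theorem \ref{T:Two}). For squared error, the factor lost relative to the tailored optimum is only $1+O(1/\lambda^2)$, plus a small additive term (Theorem \ref{T:Square}).

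The second group concerns arbitrary bounds on contributions. Under Gaussian differential privacy, the price is determined by how far the set of possible contributions is from an ellipsoid (Theorem \ref{T:Shape}). Under pure differential privacy, it grows at least as fast as $\sqrt d$ whatever the shape of that set (Theorem \ref{T:Pure}). The mechanisms that attain our upper bounds remain universal when they are combined (Corollary \ref{C:Compose}).

\paragraph{Related Literature}

The closest papers are those on exact universal optimality cited above. Gupte and Sundararajan (2010) treat minimax users of a count, and Fernandes et al.\ (2022) study exact universal optimality for general privacy metrics. We use the decision makers of Ghosh et al.\ (2012), along with their way of evaluating mechanisms that depend on more than the statistic. The idea of compensating a simple mechanism with extra resources comes from auction theory (Bulow and Klemperer, 1996; Hartline and Roughgarden, 2009).

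A second literature optimizes a single error criterion. Geng and Viswanath (2016) find the best noise for a scalar statistic. Hardt and Talwar (2010), Nikolov, Talwar, and Zhang (2013), Kattis and Nikolov (2017), B\l asiok et al.\ (2019), and Edmonds, Nikolov, and Ullman (2020) relate worst-case error for linear queries to convex geometry. Nikolov and Tang (2024) show that Gaussian noise is nearly optimal among \textit{unbiased} mechanisms. Wei, Bienstock, and Polychroniadou (2026) show that it is asymptotically optimal in high dimension among \textit{additive} mechanisms with a given mean squared error. Balle and Wang (2018) show that users with side information can gain a great deal by denoising it. Our comparison class includes biased and nonadditive mechanisms built around that side information, and our guarantee holds for all priors and losses at once.

Several of our tools are borrowed. Proposition \ref{P:Round} joins a packing argument of the kind used by Hardt and Talwar (2010) and Bun and Steinke (2016) to the pairwise tests of Le Cam (1973) and Birg\'e (1983). Theorem \ref{T:Square} uses the exponential weighting inequality of Leung and Barron (2006) and Dalalyan and Tsybakov (2008). Theorem \ref{T:Two} uses an inequality of Donsker and Varadhan (1975) and a gradient estimate of the type in Hamilton (1993). The averaging argument in Theorem \ref{T:Shape} follows Aharoni, Maurey, and Mityagin (1985).

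Section \ref{S:Setting} sets out the model. Section \ref{S:Round} compares additive noise with an arbitrary private mechanism. Section \ref{S:Gauss} applies this comparison to the Gaussian mechanism and shows that the factor two is sharp. Section \ref{S:General} treats general norms and pure differential privacy. Proofs are collected in Appendix \ref{S:Proofs}.

\section{Setting}\label{S:Setting}

A \textit{designer} commits to a mechanism for publishing information about a database. A \textit{decision maker}, whose identity she does not know, then acts on its output.

\paragraph{Data}
Each respondent has a \textit{type} in a compact convex set $K\subset\R^d$ that is symmetric about the origin and has nonempty interior. We write $\|\cdot\|$ for the norm with unit ball $K$, and $K^\circ=\{y:\ip yx\le 1\ \forall x\in K\}$ for its dual ball. The Euclidean norm is $|\cdot|$, and its unit ball is $B^d$.

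A \textit{database} $\theta$ is a finite multiset of types, and its \textit{statistic} $\omega_\theta$ is their sum. Two databases are \textit{adjacent} if one is obtained from the other by adding a respondent. Note that any database $\theta$ can be turned into one with statistic $z$ by adding $\lceil\|z-\omega_\theta\|\rceil$ respondents.

The case $d=1$ is a sum of magnitudes. The ball $K=B^d$ describes vectors clipped to unit length. The cross-polytope (the $\ell_1$ ball) describes a histogram with signed weights, and the cube describes $d$ separate sums.

\paragraph{Data Publication and Differential Privacy}
A \textit{mechanism} $M$ assigns to each database a probability distribution $M(\cdot|\theta)$ on some measurable space of outputs. It is \textit{oblivious} if this distribution depends only on $\omega_\theta$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density.

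\begin{defn}[Pure and Gaussian Differential Privacy]
A mechanism is \textit{$\epsilon$-DP} (Dwork et al., 2006) if $M(E|\theta')\le e^\epsilon M(E|\theta)$ for all events $E$ and all adjacent $\theta,\theta'$. It is \textit{$\mu$-GDP} (Dong, Roth, and Su, 2022) if instead
\[
\Phi^{-1}(M(E|\theta'))\le\Phi^{-1}(M(E|\theta))+\mu .
\]
\end{defn}

We refer to $\epsilon$ or $\mu$ as the \textit{budget}, and write $b$ when a statement applies to either criterion. For $K=B^d$, the \textit{Gaussian mechanism} $G_\mu$ publishes $\omega_\theta+N(0,I/\mu^2)$, and is $\mu$-GDP. Every $\mu$-GDP mechanism also satisfies zero-concentrated differential privacy (zCDP) with parameter $\mu^2/2$: its R\'enyi divergence of each order $\alpha>1$ between adjacent databases is at most $\alpha\mu^2/2$ (Bun and Steinke, 2016).

\paragraph{The Decision Maker}
A decision maker is a pair $(p,\ell)$. His prior $p$ about the statistic has an arbitrary finite support $\Omega\subset\R^d$. He chooses an action $a\in\R^d$ and suffers the loss $\ell(\omega,\|a-\omega\|)$, where $\ell:\Omega\times\R_+\to\R_+$ is nondecreasing in its second argument. His loss from the mechanism $M$ is
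\[
\Loss(M;p,\ell)=\inf\ \sum_{\omega\in\Omega}p(\omega)\sup_{\theta:\,\omega_\theta=\omega}E\big[\ell(\omega,\|a-\omega\|)\,\big|\,\theta\big],
\]
where the infimum is over (possibly randomized) rules that map outputs to actions. When $M$ is oblivious, this is his ordinary Bayes risk.

\paragraph{The Designer's Objective}
A designer who knew $(p,\ell)$ could attain $\OPT_b(p,\ell)$, the infimum of $\Loss(M;p,\ell)$ over all mechanisms with budget $b$. Our designer must approach this benchmark without that knowledge. Let $\ell_c(\omega,r)=\ell(\omega,r/c)$.

\begin{defn}[Approximate Universality]
For $c\ge1$, a mechanism $M$ is \textit{$c$-universal at $b$} if
\[
\Loss(M;p,\ell_c)\le c\,\OPT_b(p,\ell)\quad\text{for every decision maker }(p,\ell).
\]
The \textit{price of universality} is the infimum of those $\lambda$ such that, for every $b\in(0,1]$, some mechanism with budget $\lambda b$ is $c$-universal at $b$. We denote it by $\Lambda_G(K,c)$ under Gaussian privacy and by $\Lambda_P(K,c)$ under pure privacy.
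\end{defn}

\paragraph{Discussion}
Exact universal optimality is the case $c=\lambda=1$. For the loss $r^k$, a $c$-universal mechanism is within a factor $c^{k+1}$ of the optimum. For the loss $\mathbf 1\{r>0\}$, it is within a factor $c$. Because the guarantee is multiplicative, it has force even when the tailored mechanism almost never errs. Our lower bounds all use the loss $\mathbf 1\{r>0\}$, so they do not depend on how errors are rescaled.

Neither the benchmark nor the universal mechanism is required to be oblivious. However, the decision maker's prior concerns only the statistic, and he evaluates a mechanism at the least favorable database consistent with it. Schmutte and Yoder (2022) instead give him a prior over databases. If every such prior were allowed here, the price would be infinite even for $d=1$.\footnote{Take $m$ types that are linearly independent over the rationals, so that the statistic identifies their signed counts. Two-point priors over databases then force a universal mechanism to separate all count vectors that are far apart in $\ell_1$. The proof of Theorem \ref{T:Shape}, applied to these counts, gives $\lambda\ge\sqrt m/(16\log 8c)$ for every $m$.}

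\section{Tailored Mechanisms and Rounded Noise}\label{S:Round}

Our positive results rest on a comparison between whole distributions of errors. After composing a mechanism with a decision rule, we may assume that its outputs are actions. Privacy then enters through one of its consequences. Suppose that an event has probability at least $1/2$ at every database with statistic $z$. Then at every database with statistic $x\ne z$, its probability is at least $g(\|z-x\|)$, where
\begin{equation}\label{E:g}
g(t)=\begin{cases}\exp\!\big(-\tfrac12\big(\mu(t+1)+\sqrt{2\log 2}\big)^2\big)&\text{under $\mu$-GDP or $(\mu^2/2)$-zCDP},\\[2pt] \tfrac12e^{-\epsilon(t+1)}&\text{under $\epsilon$-DP}.\end{cases}
\end{equation}
(See Lemma \ref{L:Group} in the appendix.) We show that any mechanism with this property is matched by adding noise with thin enough tails and then rounding.

\begin{prop}[Rounded Noise Matches Every Private Mechanism]\label{P:Round}
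Let $Z$ be a random vector, and let $T$ be a nonincreasing function such that $\Pr(\ip yZ\ge t)\le T(t)$ for all $y\in K^\circ$ and $t>0$. Let $M$ be a mechanism with outputs in $\R^d$ that has the property above for a function $g$. Fix $\alpha\in(0,\frac12)$, and let
\[
c_1=8+\frac{12}{1-2\alpha},\qquad c_2=\max\Big\{2,\ \sup_{t>0}\frac{T(\alpha t)}{g(t)}\Big\}.
\]
Then for every finite $\Omega\subset\R^d$, there is a rule $\hat a:\R^d\to\Omega$ with the following property. For each $x\in\Omega$, there is a database $\theta_x$ with statistic $x$ such that
\begin{equation}\label{E:Dom}
\Pr\big(\|\hat a(x+Z)-x\|>c_1r\big)\le c_2\,M\big(\{a:\|a-x\|>r\}\,\big|\,\theta_x\big)\quad\text{for all }r\ge0.
\end{equation}
Consequently, if $g$ is given by \eqref{E:g} and $c_2<\infty$, publishing $\omega_\theta+Z$ is $\max\{c_1,c_2\}$-universal at the corresponding budget.
\end{prop}

The intuition is that a tailored mechanism cannot be accurate in too many places. Draw around each $z\in\Omega$ a ball whose radius is the mechanism's median error there. Select a disjoint family of these balls, starting with the smallest. When the true statistic is $x$, privacy forces the mechanism to land in the ball around each selected $z$ with probability at least $g(\|z-x\|)$. The sum of these probabilities over distant $z$ is therefore a lower bound on its chance of a large error.

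Now let the decision maker round $x+Z$ to one of the selected centers. He confuses the right center with a distant $z$ only if the noise carries him about halfway there. A union bound gives a sum over the same points $z$, and the two sums can be compared term by term. The number of points never has to be estimated, which is why the dimension does not appear.

The rule $\hat a$ does not depend on the prior's weights or on the loss, and \eqref{E:Dom} holds state by state. So the guarantee also covers minimax decision makers.\footnote{The proposition uses the model only through $g$. For instance, with a fixed number of respondents whose types lie in $\{0,\dots,\bar t\}$, every oblivious $\epsilon$-DP mechanism satisfies \eqref{E:g} for $K=[-\bar t,\bar t]$, by Proposition 2 of Schmutte and Yoder (2022).} A Bayesian does not need to compute $\hat a$, since his own optimal rule does at least as well.

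\section{Universal Optimality of the Gaussian Mechanism}\label{S:Gauss}

In this section, $K=B^d$ and the privacy criterion is Gaussian.

\subsection{A Budget More Than Twice as Large Suffices}

\begin{thm}[The Gaussian Mechanism Is Universal in Every Dimension]\label{T:Gauss}
Let $\mu>0$ and $\lambda>2$. For every $d$, the Gaussian mechanism $G_{\lambda\mu}$ is $c$-universal at $\mu$, where
\[
c=\max\Big\{8+\frac{24\lambda}{\lambda-2},\ \exp\Big(\frac{\gamma^2(\mu+\sqrt{2\log2})^2}{2(\gamma^2-1)}\Big)\Big\},\qquad\gamma=\frac{\lambda+2}4 .
\]
This remains true if the benchmark ranges over all $(\mu^2/2)$-zCDP mechanisms.
\end{thm}

We write $c_0$ for the value of $c$ at $\lambda=3$ and $\mu=1$. This absolute constant works for $\lambda=3$ and all $\mu\le1$.

The number two comes from comparing exponents. At distance $t$, a tailored mechanism must confuse two states with probability roughly $e^{-\mu^2t^2/2}$. The Gaussian mechanism confuses them when its noise covers half the distance, which has probability roughly $e^{-\lambda^2\mu^2t^2/8}$.

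Since $G_\mu$ is itself feasible, Theorem \ref{T:Gauss} brackets the value of the tailored design problem:
\[
c^{-1}\Loss(G_{\lambda\mu};p,\ell_c)\ \le\ \OPT_\mu(p,\ell)\ \le\ \Loss(G_\mu;p,\ell).
\]
The outer terms are Bayes risks for estimating a normal mean. Thus, lower bounds for that classical problem, under any form of side information, are lower bounds for all private mechanisms.

We have not optimized $c$, and it is large. For squared error, a further increase in the budget brings the factor as close to one as desired.

\begin{thm}[Near-Exact Optimality for Squared Error]\label{T:Square}
Let $\mu\le1$, $\lambda\ge5$, and $\ell(\omega,r)=r^2$. There is an absolute constant $C$ such that, for every $d$ and every prior $p$,
\[
\Loss(G_{\lambda\mu};p,\ell)\le\Big(1+\frac C{\lambda^2}\Big)\OPT_\mu(p,\ell)+\frac8{\lambda^2}.
\]
\end{thm}

The additive term is measured in units of one respondent's largest squared contribution. The proof splits the release into two independent halves. The decision maker uses the first to locate the statistic roughly, and simulates the tailored mechanism at that location. He uses the second to reweight the simulated outputs. Privacy guarantees that the simulation is close to what the tailored mechanism would really have done.

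\subsection{No Smaller Multiple Works}

The comparison of exponents might seem wasteful, since it grants the tailored mechanism the full distance $t$ and the Gaussian mechanism only half of it. The next lemma shows that a tailored mechanism really can use the full distance.

\begin{lem}[What Tailoring Can Achieve]\label{L:Tailored}
For all $0<\mu_0<\mu$ and $\eta>0$, there is a $\xi\in(0,e^{-8}]$ such that the following holds in every dimension. If a finite set $\code\subset\R^d$ satisfies
\begin{equation}\label{E:Sparse}
\sum_{z\in\code}e^{-\mu_0^2|x-z|^2/2}\le1+\xi\quad\text{for all }x\in\R^d,
\end{equation}
then some oblivious $\mu$-GDP mechanism outputs the statistic exactly, with probability at least $1-\eta$, whenever the statistic lies in $\code$.

Condition \eqref{E:Sparse} holds for $\code=\{x_0+\sum_i\beta_iv_i:\beta\in\{0,1\}^n\}$ if the $v_i$ are orthogonal and $\sum_ie^{-\mu_0^2|v_i|^2/2}\le\xi/6$.
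\end{lem}

The mechanism in Lemma \ref{L:Tailored} usually abstains when the statistic lies between the points of $\code$. This is harmless to a decision maker who knows that such values do not occur. A universal mechanism has no such freedom, because those values matter to someone else. Our next result shows that this costs it the full factor of two.

\begin{thm}[Twice the Budget Is Necessary]\label{T:Two}
Let $\mu>0$, $0<\lambda<2$, and $c\ge1$. For all sufficiently large $d$, no $\lambda\mu$-GDP mechanism, oblivious or not, is $c$-universal at $\mu$. Together with Theorem \ref{T:Gauss}, this gives
\[
\lim_{c\to\infty}\ \sup_d\ \Lambda_G(B^d,c)=2 .
\]
\end{thm}

The proof confronts the mechanism with a randomly drawn version of the health department in Example \ref{Ex}, whose baseline and directions of interest the designer does not know. The directions are endpoints of random walks on $\Z^d$. Privacy implies that each posterior about the statistic is smooth on average. A random walk therefore has a substantial chance of ending at a point about as likely as the one where it started. When $\lambda<2$, the decision maker can have enough directions for many of them to be confusable in this way, and still few enough for Lemma \ref{L:Tailored} to apply.

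\section{The Price of Universality for General Statistics}\label{S:General}

\subsection{Gaussian Privacy}

Let $D(K)$ be the least $D$ such that $\mathcal E\subseteq K\subseteq D\mathcal E$ for some ellipsoid $\mathcal E$ centered at the origin. This is the \textit{Banach--Mazur distance} of $K$ from the Euclidean ball. It lies between $1$ and $\sqrt d$ (John, 1948), and it equals $\sqrt d$ for both the cross-polytope and the cube.

\begin{thm}[The Price Is the Distance from an Ellipsoid]\label{T:Shape}
For every $K$ and every $c\ge c_0$,
\[
\frac{D(K)}{16\log 8c}\ \le\ \Lambda_G(K,c)\ \le\ 3D(K).
\]
The upper bound is attained by adding Gaussian noise whose covariance is determined by the ellipsoid $\mathcal E$.
\end{thm}

So a family of statistics admits a dimension-free price if and only if its type sets are uniformly close to ellipsoids. In every case, Gaussian noise is within a constant factor of the cheapest route to universality.

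The lower bound needs only the retailers of Example \ref{Ex}. Averaged over databases, any mechanism's ability to detect small changes in the statistic is described by a quadratic form. Privacy bounds this form from above on $K$. Serving every retailer bounds it from below on the boundary of $K$. The two bounds trap $K$ between multiples of one ellipsoid.

\subsection{Pure Privacy}

Under pure privacy, no shape of $K$ avoids a dependence on the dimension.

\begin{thm}[Pure Privacy Has No Dimension-Free Price]\label{T:Pure}
For every $K\subset\R^d$ and every $c\ge32$,
\[
\frac{\sqrt d}{8\log 8c}\ \le\ \Lambda_P(K,c)\ \le\ 8d .
\]
For the Euclidean ball and the cross-polytope, $\Lambda_P(K,c)\le6\sqrt d$. For the cube, $\Lambda_P(K,c)\ge d/(8\log8c)$. All of the upper bounds are attained by adding noise with density proportional to $e^{-\lambda\epsilon\|z\|}$.
\end{thm}

This noise is the $K$-norm mechanism of Hardt and Talwar (2010). For $d=1$ it is the Laplace mechanism, which is therefore approximately universal for a sum of magnitudes.

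The difference between the two criteria has a simple source. Pure privacy requires the gradient of each output's log likelihood to lie in a bounded set, so an output that is very informative about one direction says little about most others. Gaussian privacy restricts only the distribution of each directional derivative, so one output can be informative about all directions together.

Table \ref{Tab} summarizes the leading cases. The lower bounds in this section are driven by small budgets, with $d$ held fixed.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Type set $K$ & Gaussian privacy & Pure privacy\\
\hline
Euclidean ball (clipped vectors) & $2$ & $\sqrt d$\\
Cross-polytope (weighted histogram) & $\sqrt d$ & $\sqrt d$\\
Cube ($d$ separate sums) & $\sqrt d$ & $d$\\
\hline
\end{tabular}
\caption{\label{Tab}\textbf{The price of universality.} The entry $2$ is the exact limit in Theorem \ref{T:Two}. The other entries are orders of magnitude for fixed $c\geq c_0$.}
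\end{table}

\subsection{Combining Releases}

Brenner and Nissim (2014) also ask that approximately universal mechanisms for several statistics remain so for the statistics taken together. Ours do, with no change in the constant.

\begin{cor}[Composition]\label{C:Compose}
Let $K=K_1\times\dots\times K_k$ and $b\le1$. Suppose that each component of the statistic is published independently, using the mechanism for $K_i$ from Theorem \ref{T:Shape} (under Gaussian privacy) or Theorem \ref{T:Pure} (under pure privacy). Then the joint release is $c_0$-universal at $b$ for $K$.
\end{cor}

The budgets combine in the usual way. For example, $k$ Euclidean releases use a total Gaussian budget of $3\sqrt k\,\mu$. By Theorem \ref{T:Shape}, the price cannot be of smaller order, since $K$ has a $k$-dimensional section that is a cube.

\section{Conclusion}

Exact universal optimality ends with counts, but an approximate version extends to sums of vectors in any dimension. For a provider that clips contributions to a Euclidean ball and uses Gaussian privacy, knowing its user is worth no more than a doubling of the budget and a constant factor in loss. For a provider whose type set is far from an ellipsoid, or who uses pure privacy in high dimension, that knowledge is worth much more. These are the settings in which solving a tailored design problem has the most to offer.

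Some questions remain. We do not know whether the multiple $\lambda=2$ itself suffices in Theorem \ref{T:Gauss}. Under pure privacy, we determine the order of the price for the leading type sets, but for general $K$ we only place it between $\sqrt d$ and $d$. Finally, our decision makers care about the distance between their action and the statistic, measured in the norm that bounds contributions. It would be valuable to identify a multidimensional counterpart of the monotone decision problems of Schmutte and Yoder (2022) for which a similar guarantee holds.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Aharoni, I., B. Maurey, and B. S. Mityagin (1985): ``Uniform Embeddings of Metric Spaces and of Banach Spaces into Hilbert Spaces,'' \textit{Israel Journal of Mathematics}, 52, 251--265.

Balle, B. and Y.-X. Wang (2018): ``Improving the Gaussian Mechanism for Differential Privacy: Analytical Calibration and Optimal Denoising,'' \textit{ICML}.

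Birg\'e, L. (1983): ``Approximation dans les espaces m\'etriques et th\'eorie de l'estimation,'' \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 65, 181--237.

B\l asiok, J., M. Bun, A. Nikolov, and T. Steinke (2019): ``Towards Instance-Optimal Private Query Release,'' \textit{SODA}.

Brenner, H. and K. Nissim (2014): ``Impossibility of Differentially Private Universally Optimal Mechanisms,'' \textit{SIAM Journal on Computing}, 43, 1513--1540. The question is posed in Section 1.1 of arXiv:1008.0256.

Bulow, J. and P. Klemperer (1996): ``Auctions versus Negotiations,'' \textit{American Economic Review}, 86, 180--194.

Bun, M. and T. Steinke (2016): ``Concentrated Differential Privacy: Simplifications, Extensions, and Lower Bounds,'' \textit{TCC}.

Dalalyan, A. and A. B. Tsybakov (2008): ``Aggregation by Exponential Weighting, Sharp PAC-Bayesian Bounds and Sparsity,'' \textit{Machine Learning}, 72, 39--61.

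Dong, J., A. Roth, and W. J. Su (2022): ``Gaussian Differential Privacy,'' \textit{Journal of the Royal Statistical Society, Series B}, 84, 3--37.

Donsker, M. D. and S. R. S. Varadhan (1975): ``Asymptotic Evaluation of Certain Markov Process Expectations for Large Time, I,'' \textit{Communications on Pure and Applied Mathematics}, 28, 1--47.

Dwork, C., F. McSherry, K. Nissim, and A. Smith (2006): ``Calibrating Noise to Sensitivity in Private Data Analysis,'' \textit{TCC}.

Edmonds, A., A. Nikolov, and J. Ullman (2020): ``The Power of Factorization Mechanisms in Local and Central Differential Privacy,'' \textit{STOC}.

Fernandes, N., A. McIver, C. Palamidessi, and M. Ding (2022): ``Universal Optimality and Robust Utility Bounds for Metric Differential Privacy,'' \textit{CSF}.

Geng, Q. and P. Viswanath (2016): ``The Optimal Noise-Adding Mechanism in Differential Privacy,'' \textit{IEEE Transactions on Information Theory}, 62, 925--951.

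Ghosh, A., T. Roughgarden, and M. Sundararajan (2012): ``Universally Utility-Maximizing Privacy Mechanisms,'' \textit{SIAM Journal on Computing}, 41, 1673--1693.

Gupte, M. and M. Sundararajan (2010): ``Universally Optimal Privacy Mechanisms for Minimax Agents,'' \textit{PODS}.

Hamilton, R. S. (1993): ``A Matrix Harnack Estimate for the Heat Equation,'' \textit{Communications in Analysis and Geometry}, 1, 113--126.

Hardt, M. and K. Talwar (2010): ``On the Geometry of Differential Privacy,'' \textit{STOC}.

Hartline, J. D. and T. Roughgarden (2009): ``Simple versus Optimal Mechanisms,'' \textit{EC}.

John, F. (1948): ``Extremum Problems with Inequalities as Subsidiary Conditions,'' in \textit{Studies and Essays Presented to R. Courant}, 187--204.

Kattis, A. and A. Nikolov (2017): ``Lower Bounds for Differential Privacy from Gaussian Width,'' \textit{SoCG}.

Le Cam, L. (1973): ``Convergence of Estimates under Dimensionality Restrictions,'' \textit{Annals of Statistics}, 1, 38--53.

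Leung, G. and A. R. Barron (2006): ``Information Theory and Mixing Least-Squares Regressions,'' \textit{IEEE Transactions on Information Theory}, 52, 3396--3410.

Nikolov, A., K. Talwar, and L. Zhang (2013): ``The Geometry of Differential Privacy: The Sparse and Approximate Cases,'' \textit{STOC}.

Nikolov, A. and H. Tang (2024): ``General Gaussian Noise Mechanisms and Their Optimality for Unbiased Mean Estimation,'' \textit{ITCS}.

Schmutte, I. M. and N. Yoder (2022): ``Information Design for Differential Privacy,'' arXiv:2202.05452.

Wei, Y., A. Bienstock, and A. Polychroniadou (2026): ``Asymptotic Optimality of the High-Dimensional Gaussian Mechanism and Improved Low-Dimensional Mechanisms for Differential Privacy,'' arXiv:2606.08681.
\par}

\appendix
\section{Proofs}\label{S:Proofs}

\noindent\textit{Notation and standard facts.} The \textit{affinity} of two distributions is $\int\sqrt{dP\,dQ}$. It is at most $\sqrt{1-v^2}$, where $v$ is their total variation distance. Both privacy criteria are preserved by postprocessing. If $M$ is $\mu$-GDP and two databases are $k$ adjacency steps apart, their output distributions are a garbling of the pair $N(0,1)$, $N(k\mu,1)$ (Dong, Roth, and Su, 2022). Hence their Kullback--Leibler divergence is at most $k^2\mu^2/2$, and for $k=1$ their affinity is at least $e^{-\mu^2/8}$.

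\subsubsection*{Rounded Noise and the Gaussian Mechanism}

\begin{lem}[Likely Events Stay Possible]\label{L:Group}
Every $\mu$-GDP, $(\mu^2/2)$-zCDP, or $\epsilon$-DP mechanism has the property stated in \eqref{E:g}.
\end{lem}

\begin{proof}
A database with statistic $x$ is at most $\|z-x\|+1$ steps from one with statistic $z$. The claim for $\epsilon$-DP follows at once.

Under zCDP, let an event have probabilities $e^{-u}$ and $e^{-v}$ at two adjacent databases. The bound on the R\'enyi divergence of order $\alpha$ gives $(\alpha-1)v-\alpha u\le\alpha(\alpha-1)\mu^2/2$. Minimizing the resulting bound on $v$ over $\alpha>1$ gives $\sqrt{2v}\le\sqrt{2u}+\mu$. Iterate this inequality, starting from $u\le\log2$. The claim for GDP follows because GDP implies zCDP.
\end{proof}

\begin{pfof}{Proposition \ref{P:Round} (Rounded Noise Matches Every Private Mechanism)}
Let $\med(\theta)$ be the least $r\ge0$ with $M(\{a:\|a-\omega_\theta\|\le r\}|\theta)\ge\frac12$. For $z\in\Omega$, let
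\[
R(z)=\min\Big\{\diam\Omega,\ \sup_{\theta:\,\omega_\theta=z}\med(\theta)\Big\},
\]
and choose a database $\theta_z$ with statistic $z$ and $\med(\theta_z)\ge R(z)/2$.

\textit{Step 1: The centers.} Go through $\Omega$ in nondecreasing order of $R$. Keep $z$ if $\|z-z'\|>2R(z)$ for every $z'$ already kept. The set $\net$ of kept points has two properties:
\begin{enumerate}[(a)]
\item $\|z-z'\|>2\max\{R(z),R(z')\}$ for distinct $z,z'\in\net$;
\item every $x\in\Omega$ is within $2R(x)$ of some point of $\net$.
\end{enumerate}
By (a), the closed balls $B_z$ with center $z\in\net$ and radius $R(z)$ are disjoint. If $\net$ has at least two points, (a) also gives $R(z)<\diam\Omega$ on $\net$. In that case each $B_z$ has probability at least $\frac12$ at every database with statistic $z$.

\textit{Step 2: The rule.} For distinct $z,z'\in\net$, choose $y_{zz'}=-y_{z'z}\in K^\circ$ with $\ip{y_{zz'}}{z-z'}=\|z-z'\|$. Given an observation $Y$, say that $z$ \textit{beats} $z'$ if $\ip{y_{zz'}}{Y-(z+z')/2}\ge0$. In each pair, at least one point beats the other. The \textit{score} of a point is its largest distance to a point that beats it, or zero if there is none. Let $\hat a(Y)$ be a point of $\net$ with the smallest score.

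If no point farther than $s$ from $z_0\in\net$ beats $z_0$, then $\|\hat a-z_0\|\le s$. For otherwise $z_0$ would beat $\hat a$, and $\hat a$ would have a score above $s$, while $z_0$ has a score of at most $s$.

\textit{Step 3: A lower bound for $M$.} Fix $x\in\Omega$ and $r\ge0$. If $r<R(x)/2$, then $r<\med(\theta_x)$, so the right side of \eqref{E:Dom} is at least one. Suppose instead that $r\ge R(x)/2$. By (b), there is a $z_0\in\net$ with $\|x-z_0\|\le4r$. Let
\[
k=\frac{12}{1-2\alpha},\qquad\mathcal F=\{z\in\net:\|z-z_0\|>(k+4)r\},\qquad t_z=\|z-x\|.
\]
For $z\in\mathcal F$ we have $t_z>kr\ge12r$. By (a), $R(z)<\|z-z_0\|/2\le t_z/2+2r$. So every point of $B_z$ is farther than $t_z/2-2r\ge r$ from $x$. Since the balls are disjoint,
\begin{equation}\label{E:Pack}
\sum_{z\in\mathcal F}g(t_z)\le M\big(\{a:\|a-x\|>r\}\,\big|\,\theta_x\big).
\end{equation}

\textit{Step 4: An upper bound for the rule.} Let $Y=x+Z$. A point $z\in\mathcal F$ beats $z_0$ only if
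\[
\ip{y_{zz_0}}Z\ge\tfrac12\|z-z_0\|-\|x-z_0\|\ge\tfrac12t_z-6r\ge\alpha t_z .
\]
This has probability at most $T(\alpha t_z)\le c_2g(t_z)$. If no point of $\mathcal F$ beats $z_0$, then Step 2 gives $\|\hat a-x\|\le(k+8)r=c_1r$. A union bound and \eqref{E:Pack} now give \eqref{E:Dom}.

\textit{Step 5: Losses.} Each upper level set of $\ell(x,\cdot)$ is empty, all of $\R_+$, or an open or closed half-line. Inequality \eqref{E:Dom} extends to closed half-lines by taking limits. Integrating over levels gives
\[
E\,\ell\big(x,\|\hat a-x\|/c_1\big)\le c_2\,E\big[\ell(x,\|a-x\|)\,\big|\,\theta_x\big].
\]
Average over the prior, and take the infimum over all private mechanisms and decision rules.
\end{pfof}

\begin{pfof}{Theorem \ref{T:Gauss} (The Gaussian Mechanism Is Universal in Every Dimension)}
Apply Proposition \ref{P:Round} with $T(t)=e^{-\lambda^2\mu^2t^2/2}$ and $\alpha=\gamma/\lambda$. Then $1-2\alpha=(\lambda-2)/(2\lambda)$, so $c_1=8+24\lambda/(\lambda-2)$. Write $h=\mu+\sqrt{2\log2}$ and $v=\mu t$. Since $\gamma>1$,
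\[
\log\frac{T(\alpha t)}{g(t)}=\frac{(v+h)^2-\gamma^2v^2}2\le\frac{\gamma^2h^2}{2(\gamma^2-1)} .
\]
The function $g$ is the same for GDP and zCDP, so both claims follow.
\end{pfof}

\begin{pfof}{Theorem \ref{T:Square} (Near-Exact Optimality for Squared Error)}
Let $M$ be a $\mu$-GDP mechanism with outputs in $\R^d$, and let $\Omega$ be the support of $p$. Projecting outputs onto the convex hull of $\Omega$ preserves privacy and reduces every error, so we may assume that outputs are bounded. For $x\in\Omega$, let $\mathcal R(x)$ be the supremum of $E[|a-x|^2\mid\theta]$ over databases with statistic $x$.

Let $Y$ be the output of $G_{\lambda\mu}$ at the statistic $x$. By adding and subtracting an independent $N(0,I/(\lambda\mu)^2)$ vector, the decision maker obtains independent $Y_1,Y_2\sim N(x,vI)$, where $v=2/(\lambda\mu)^2\le1/(3\mu)^2$. By Proposition \ref{P:Round} and the proof of Theorem \ref{T:Gauss}, he can compute from $Y_1$ a point $z\in\Omega$ with $E|z-x|^2\le c_0^3\,\mathcal R(x)$.

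Condition on $z$. Let $\Pi=M(\cdot|\theta_z)$, where $\theta_z$ is a fixed database with statistic $z$. Adding $\lceil|x-z|\rceil$ respondents to $\theta_z$ gives a database with statistic $x$. Its output distribution $P$ satisfies
\[
\int|a-x|^2\,dP\le\mathcal R(x),\qquad\KL(P\|\Pi)\le\mu^2(|x-z|+1)^2/2 .
\]
Let $W$ be the probability measure with $dW/d\Pi\propto\exp(-|Y_2-a|^2/4v)$, and let the decision maker choose its mean $\hat a$. The Jacobian of $\hat a$ in $Y_2$ is $\mathrm{Cov}_W(a)/2v$. So by Stein's identity,
\[
E|\hat a-x|^2=E\big[|\hat a-Y_2|^2+\mathrm{tr}\,\mathrm{Cov}_W(a)\big]-dv=E\int|a-Y_2|^2\,dW-dv .
\]
The measure $W$ minimizes $\int|a-Y_2|^2dQ+4v\KL(Q\|\Pi)$ over probability measures $Q$. Comparing it with $Q=P$ gives
\[
E|\hat a-x|^2\le\int|a-x|^2\,dP+4v\KL(P\|\Pi)\le\mathcal R(x)+\frac{8(|x-z|^2+1)}{\lambda^2}.
\]
Average over $z$ and over the prior, and take the infimum over $M$. The claim follows with $C=8c_0^3$.
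\end{pfof}

\subsubsection*{Necessity of Twice the Budget}

\begin{pfof}{Lemma \ref{L:Tailored} (What Tailoring Can Achieve)}
Choose $\mu_1\in(\mu_0,\mu)$, and multiply all coordinates by $\mu_1$. Let $\kappa=\mu/\mu_1>1$ and $\gamma=\mu_0^2/\mu_1^2<1$. In these coordinates, \eqref{E:Sparse} reads $\sum_{z}e^{-\gamma|x-z|^2/2}\le1+\xi$. A mechanism is $\mu$-GDP if $\Phi^{-1}$ of the probability of every nontrivial event is a $\kappa$-Lipschitz function of the statistic $x$.

\textit{Step 1: Smoothed distances.} For nonempty $E\subseteq\code$, let
\[
F_E(x)=\sum_{z\in E}e^{-|x-z|^2/2}\le1+\xi,\qquad\rho_E(x)=\Big(2\log\frac{1+2\xi}{F_E(x)}\Big)^{1/2}>0,
\]
and write $\rho=\rho_\code\le\rho_E$. The function $\log F_E(x)+|x|^2/2$ is convex, so
\[
\log F_E(x+u)\ge\log F_E(x)+\ip{\nabla\log F_E(x)}u-|u|^2/2 .
\]
Taking $u=\nabla\log F_E(x)$ gives $|\nabla\log F_E|\le\rho_E$. Since $\nabla\log F_E=-\rho_E\nabla\rho_E$, each $\rho_E$ is $1$-Lipschitz.

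\textit{Step 2: The mechanism.} Fix $A\ge1$ with $\Phi(A-1)>1-\eta$. At the statistic $x$, output $z\in\code$ with probability $\Phi(A-\rho(x))e^{-|x-z|^2/2}/F_\code(x)$, and otherwise abstain. If $x\in\code$, then $1\le F_\code(x)\le1+\xi$ and $\rho(x)\le1$. So for small $\xi$, the output is $x$ with probability at least $\Phi(A-1)/(1+\xi)\ge1-\eta$.

Let $I=\phi\circ\Phi^{-1}$, which is symmetric about $\frac12$. Every event or its complement is a subset of $\code$. So it suffices to show that for each nonempty $E\subseteq\code$, the probability $P=\Phi(A-\rho)F_E/F_\code$ satisfies
\begin{equation}\label{E:Grad}
|\nabla P|\le\kappa I(P).
\end{equation}

\textit{Step 3: Points far from $E$.} Write $\log P=\Psi(\rho)-\rho_E^2/2$, where $\Psi(y)=\log\Phi(A-y)+y^2/2$. The normal hazard rate $h=\phi/(1-\Phi)$ satisfies $v_+\le h(v)\le v_++1$. Since $\Psi'(y)=y-h(y-A)$, we have $|\Psi'|\le A$ on $\R_+$. Also $\Psi(0)\le0$. Therefore
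\[
|\nabla\log P|\le A+\rho_E,\qquad2\log(1/P)\ge\rho_E^2-2A\rho_E .
\]
Now $I(P)/P=h(\Phi^{-1}(1-P))\ge\Phi^{-1}(1-P)$, and the last quantity is asymptotic to $\sqrt{2\log(1/P)}$ as $P\to0$. Since $\kappa>1$, there is a $\rho_*$, depending only on $A$ and $\kappa$, such that \eqref{E:Grad} holds wherever $\rho_E\ge\rho_*$.

\textit{Step 4: Points near $E$.} Suppose that $\rho_E(x)<\rho_*$, so that $F_E(x)>e^{-\rho_*^2/2}$. By \eqref{E:Sparse}, the points farther than $R$ from $x$ contribute at most $2e^{-(1-\gamma)R^2/2}$ to $F_E(x)$. Hence some $z\in E$ lies within $R_*$ of $x$, where $R_*$ depends only on $\rho_*$ and $\gamma$.

Write $P=\Phi(A-\rho)(1-q)$, where $q=F_{\code\setminus E}/F_\code$. If $E=\code$, then $q=0$. Otherwise, $F_{\code\setminus E}(z)\le\xi$, so Step 1 gives
\[
\rho':=\rho_{\code\setminus E}(x)\ge\sqrt{2\log(1/\xi)}-R_* .
\]
We have $q=e^{(\rho^2-\rho'^2)/2}$ and $|\nabla q|\le q(\rho+\rho')$, with $\rho\le\rho_*$. So $q$ and $|\nabla q|$ tend to zero as $\xi\to0$, uniformly in $d$, $\code$, $E$, and $x$. It follows that
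\[
|\nabla P|\le\phi(A-\rho)+o(1),\qquad I(P)=\phi(A-\rho)+o(1).
\]
Since $\phi(A-\rho)$ is bounded away from zero for $\rho\in[0,\rho_*]$, \eqref{E:Grad} holds for small enough $\xi$.

\textit{Step 5: Cubes.} Return to the original coordinates. Let $L_i=\mu_0|v_i|$, and note that $L_i\ge4$ because $\xi\le e^{-8}$. By orthogonality, the sum in \eqref{E:Sparse} is at most $\prod_i\sup_y\big(e^{-y^2/2}+e^{-(y-L_i)^2/2}\big)$.

Fix $L\ge4$. By symmetry we may take $y\le L/2$, and the expression to be maximized is $e^{-y^2/2}(1+e^{Ly-L^2/2})$. For $y\le1/L$, this is at most $1+e^{1-L^2/2}$. On $[1/L,L/2]$, the convex function $Ly-L^2/2-\log(y^2/2)$ is negative at both endpoints, so the expression is at most $e^{-y^2/2}(1+y^2/2)\le1$. The product is therefore at most $\exp(e\xi/6)\le1+\xi$.
\end{pfof}

Let $Q_t$ be the transition kernel of the simple random walk on $\Z^d$ that jumps at rate one. Write $x\sim x'$ for lattice neighbors. Sums over $x\sim x'$ run over ordered pairs.

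\begin{lem}[Staying in a Set]\label{L:DV}
For every finite $A\subset\Z^d$ and every $f:A\to(0,\infty)$,
\[
-\sum_{x\in A}f(x)\log Q_t(x,A)\le t\Big[\sum_{x\in A}f(x)-\frac1{2d}\sum_{x\sim x'\text{ in }A}\sqrt{f(x)f(x')}\Big].
\]
\end{lem}

\begin{proof}
Let $u_t(x)=Q_t(x,A)$. It is positive on $A$, and equals one there at $t=0$. By the backward equation,
\[
\frac{d}{dt}\sum_{x\in A}f(x)\log u_t(x)\ge\frac1{2d}\sum_{x\sim x'\text{ in }A}f(x)\frac{u_t(x')}{u_t(x)}-\sum_{x\in A}f(x).
\]
Pair the terms for $(x,x')$ and $(x',x)$, apply the inequality of arithmetic and geometric means, and integrate over time.
\end{proof}

\begin{pfof}{Theorem \ref{T:Two} (Twice the Budget Is Necessary)}
Choose $\mu_0\in(\lambda\mu/2,\mu)$, and then constants with
\[
H:=1-e^{-\lambda^2\mu^2/8}<H_1<H_2<H_3<J:=1-e^{-\mu_0^2/2}.
\]
Let $\eta_0=(1-H_1/H_2)/4$, and take $\xi$ from Lemma \ref{L:Tailored} for $\eta=\eta_0/2c$. Choose an integer $m$ and a number $w$ with $H+1/m+2/w\le H_1$. Let $n=\lceil e^{tH_3}\rceil$. We will take $t$ large, and then $d$ large given $t$. None of these choices depends on the mechanism.

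Let $M$ be $\lambda\mu$-GDP. For $x\in\Z^d$, let $\theta(x)$ be the database with $|x_j|$ respondents of type $\mathrm{sign}(x_j)e_j$ for each $j$. Lattice neighbors correspond to adjacent databases.

\textit{Step 1: A random decision maker.} Independently, draw $X$ uniformly from the box $W=\{1,\dots,m\}^d$, draw $\beta$ uniformly from $\{0,1\}^n$, and draw $V_1,\dots,V_n$ from $Q_t(0,\cdot)$. Let $X_0=X-\sum_i\beta_iV_i$, and let $S\sim M(\cdot|\theta(X))$. The pair $(X_0,V)$ indexes a decision maker. His prior is the conditional law of $X$ given $(X_0,V)$, and his loss is $\mathbf 1\{r>0\}$.

Call the pair \textit{good} if the $V_i$ are orthogonal and $\sum_ie^{-\mu_0^2|V_i|^2/2}\le\xi/6$. The numbers of steps $N_i$ in the $n$ walks are Poisson with mean $t$, so
\[
E\sum_ie^{-\mu_0^2N_i/2}=ne^{-tJ}\to0\quad\text{as }t\to\infty .
\]
For fixed $t$, with probability tending to one as $d\to\infty$, no two steps of the $n$ walks use the same coordinate. In that event the $V_i$ are orthogonal and $|V_i|^2=N_i$. So for large $t$ and $d$, the pair is good with probability at least $1-\eta_0/2$. By Lemma \ref{L:Tailored}, every good decision maker has $\OPT_\mu\le\eta_0/2c$.

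\textit{Step 2: Posteriors have robust level sets.} Let $f_s(x)$ be the joint density of $(X,S)$ with respect to counting measure and a measure that dominates the relevant output distributions. It vanishes for $x\notin W$. Let $U$ be uniform on $[0,1)$ and independent of everything else. Partition $\{x:f_s(x)>0\}$ into \textit{bands} according to the value of $\lfloor U+w^{-1}\log f_s(x)\rfloor$. Let $\varphi$ be the probability that a walk started at $X$ is, at time $t$, in the band of $X$.

Two points at which $f_s$ takes positive values $f$ and $f'$ lie in different bands with probability at most $|\log f-\log f'|/w$. Moreover, $\sqrt{ff'}\,|\log f-\log f'|\le|f-f'|\le f+f'$. Summing Lemma \ref{L:DV} over the bands, averaging over $U$, and integrating over $s$ therefore gives
\[
E[-\log\varphi]\le t\Big[1-\frac1{2d}\sum_{x\sim x'\text{ in }W}\int\sqrt{f_s(x)f_s(x')}\,ds+\frac2w\Big].
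\]
By privacy, each integral is at least $(1-H)/|W|$. There are $2d|W|(1-1/m)$ ordered pairs of neighbors in $W$. Hence $E[-\log\varphi]\le t(H+1/m+2/w)\le tH_1$. By Markov's inequality,
\begin{equation}\label{E:Markov}
\Pr(\varphi\ge e^{-tH_2})\ge1-H_1/H_2=4\eta_0 .
\end{equation}

\textit{Step 3: The decision maker is confused.} Given $(X_0,V,S)$, the posterior probability of $\beta'\in\{0,1\}^n$ is proportional to $f_S(X_0+\sum_i\beta_i'V_i)$. Flipping the $i$th bit of $\beta$ moves the point $X$ to $X+(1-2\beta_i)V_i$. By symmetry of the walk, these $n$ displacements are independent draws from $Q_t(0,\cdot)$, and they are independent of $(X,S,U)$.

So given $(X,S,U)$, the number $N$ of flips that lead to the band of $X$ is binomial with parameters $n$ and $\varphi$. Each such flip has posterior probability at least $e^{-w}$ times that of $\beta$. The posterior probability $\pi$ of the true $\beta$ is thus at most $e^w/N$. On the event in \eqref{E:Markov}, $N$ has mean at least $e^{t(H_3-H_2)}$, which tends to infinity. By Chebyshev's inequality, $\Pr(\pi\le\eta_0)\ge3\eta_0$ for large $t$.

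Any guess of $\beta$ based on $(X_0,V,S)$ is correct while $\pi\le\eta_0$ with probability at most $\eta_0$. So every such guess is wrong with probability at least $2\eta_0$. For a good pair, $X$ determines $\beta$. It follows that some good decision maker misidentifies $X$ with probability at least $\eta_0$ under every decision rule. For him, $\ell_c=\ell$ and
\[
\Loss(M;p,\ell_c)\ge\eta_0>c\,\OPT_\mu(p,\ell).
\]
Thus $M$ is not $c$-universal at $\mu$.
\end{pfof}

\subsubsection*{General Statistics}

In the remaining proofs, $L=2\log8c$.

\begin{lem}[Universal Mechanisms Separate Distant Statistics]\label{L:Sep}
Let $M$ be $c$-universal at $b$ under either criterion, and let $\|x-x'\|\ge L/b$. Then there is a test of $M$'s output that accepts with probability at most $\frac14$ at every database with statistic $x$, and with probability at least $\frac34$ at every database with statistic $x'$.
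\end{lem}

\begin{proof}
Consider the uniform prior on $\{x,x'\}$ and the loss $\mathbf 1\{r>0\}$. Choose $y\in K^\circ$ with $\ip y{x'-x}=\|x'-x\|$. Adding Laplace or normal noise of scale $1/b$ to $\ip y{\omega_\theta}$ gives a mechanism with budget $b$. Since $L/2\ge2$, its midpoint test errs with probability at most $\frac12e^{-L/2}=1/(16c)$. Hence $\Loss(M;p,\ell_c)\le1/16$. So under some decision rule, both worst-case error probabilities are below $\frac14$. Accept when that rule chooses $x'$.
\end{proof}

\begin{pfof}{Theorem \ref{T:Shape} (The Price Is the Distance from an Ellipsoid)}
\textit{Upper bound.} Write $\mathcal E=AB^d$ for a matrix $A$, where $\mathcal E\subseteq K\subseteq D(K)\mathcal E$. Let $Z\sim N(0,AA^\top/(3\mu)^2)$. Every type $t$ has $|A^{-1}t|\le D(K)$, so publishing $\omega_\theta+Z$ is $3D(K)\mu$-GDP. Every $y\in K^\circ$ has $|A^\top y|\le1$, so $\ip yZ$ has standard deviation at most $1/(3\mu)$. The proof of Theorem \ref{T:Gauss} now applies with $\lambda=3$.

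\textit{Lower bound.} Choose types $t_1,\dots,t_m$ such that $K\subseteq2\,\mathrm{conv}\{\pm t_j\}$, and let $\Sigma k=\sum_jk_jt_j$ for $k\in\R^m$. Suppose that $M$ is $\lambda\mu$-GDP and $c$-universal at $\mu$, where $\mu$ is small enough that $m\lambda\mu\le\frac12$.

For $n\in\Z^m$, let $\theta(n)$ have $|n_j|$ respondents of type $\mathrm{sign}(n_j)t_j$ for each $j$. Let $\psi_n$ be the square root of the density of $M(\cdot|\theta(n))$ with respect to a common dominating measure. For each $k\in\Z^m$, average the affinity $\ip{\psi_n}{\psi_{n+k}}$ over $n$ in a growing cube. Along a subsequence, these averages converge for all $k$ to limits $F(k)$.

A fixed translation of the cube does not affect the limits. So $F$ is even, and for finitely supported real weights $(w_k)$,
\[
\sum_{k,k'}w_kw_{k'}F(k-k')=\lim\ \mathrm{avg}_n\Big\|\sum_kw_k\psi_{n+k}\Big\|_{L^2}^2\ge0 .
\]
Since $F(0)=1$, the Herglotz--Bochner theorem gives a probability measure $\nu$ on $[-\pi,\pi]^m$ with $F(k)=\int\cos\ip\zeta k\,d\nu(\zeta)$. Define a Euclidean seminorm on $\R^m$ by $q(k)^2=\int\ip\zeta k^2d\nu(\zeta)$.

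Privacy gives $1-F(e_j)\le\lambda^2\mu^2/8$. Since $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$, it follows that $q(e_j)\le\lambda\mu$.

If $k\in\Z^m$ and $\|\Sigma k\|\ge L/\mu$, then by Lemma \ref{L:Sep} the output distributions at $\theta(n)$ and $\theta(n+k)$ are at least $\frac12$ apart in total variation. So $F(k)\le\sqrt3/2\le7/8$. Since $1-\cos u\le u^2/2$, this gives $q(k)\ge\frac12$.

Now let $k\in\R^m$ have $\|\Sigma k\|=L/\mu+m$. Rounding its coordinates shows that $q(k)\ge\frac12-m\lambda\mu/2\ge\frac14$. By homogeneity, the quotient $N(x)=\inf\{q(k):\Sigma k=x\}$ is a Euclidean norm on $\R^d$ that satisfies
\[
\frac{\|x\|}{4(L/\mu+m)}\le N(x)\le2\lambda\mu\|x\| .
\]
Hence $D(K)\le8\lambda(L+m\mu)$. Letting $\mu\to0$ gives $\lambda\ge D(K)/8L$.
\end{pfof}

\begin{lem}[Averaging over Databases]\label{L:Obliv}
Let $M$ be $\epsilon$-DP with finitely many outputs. There are distributions $\bar M(\cdot|x)$, for $x\in\R^d$, such that $\bar M(s|x')\le e^\epsilon\bar M(s|x)$ whenever $x'-x\in K$, and such that each $\bar M(\cdot|x)$ lies in the closed convex hull $C_x$ of $\{M(\cdot|\theta):\omega_\theta=x\}$.
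\end{lem}

\begin{proof}
Choose one type from each pair $\pm t$ of nonzero types, and let $\mathbb G$ be the free abelian group that the chosen types generate. As in the previous proof, each $n\in\mathbb G$ defines a database $\theta(n)$. Its statistic $\Sigma n$ is a homomorphism from $\mathbb G$ onto $\R^d$.

Consider all maps that assign to each $n$ a distribution in $C_{\Sigma n}$, and that satisfy the $\epsilon$-DP inequalities between $n$ and $n\pm t$ for every generator $t$. This set contains $n\mapsto M(\cdot|\theta(n))$, and it is convex and compact in the product topology. Translations by elements of $\ker\Sigma$ are commuting continuous affine maps of the set into itself. By the Markov--Kakutani theorem, they have a common fixed point. That fixed point depends on $n$ only through $\Sigma n$, and defines $\bar M$.
\end{proof}

\begin{pfof}{Theorem \ref{T:Pure} (Pure Privacy Has No Dimension-Free Price)}
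\textit{Upper bounds.} Let $\epsilon\le1$, and suppose that
\begin{equation}\label{E:MGF}
Ee^{4\epsilon\ip yZ}\le2\quad\text{for all }y\in K^\circ .
\end{equation}
Then Proposition \ref{P:Round} applies with $T(t)=2e^{-4\epsilon t}$ and $\alpha=\frac14$. It gives $c_1=32$ and $c_2=4e^\epsilon<32$.

Let $Z$ have density proportional to $e^{-\lambda\epsilon\|z\|}$, so that adding it is $\lambda\epsilon$-DP. Then $\|Z\|$ has a gamma distribution with shape $d$ and rate $\lambda\epsilon$. So the left side of \eqref{E:MGF} is at most $(1-4/\lambda)^{-d}$, which is at most $2$ when $\lambda=8d$. For the Euclidean ball, it is at most $(1-16/\lambda^2)^{-(d+1)/2}$. For the cross-polytope, the coordinates of $Z$ are independent Laplace variables, and it is at most $(1-16/\lambda^2)^{-d}$. Both are at most $2$ when $\lambda=6\sqrt d$.

\textit{Lower bounds.} Take finitely many vectors $u_j$ with $\|u_j\|=1$, and probability weights $w_j$. Let
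\[
\sigma=\max_{y\in K^\circ}\sum_jw_j|\ip y{u_j}| .
\]
We claim that $\Lambda_P(K,c)\ge1/(4L\sigma)$.

This claim implies both lower bounds. For the cube, take the coordinate vectors with equal weights, which gives $\sigma=1/d$. In general, change coordinates so that $B^d$ is the ellipsoid of largest volume in $K$. Then $K^\circ\subseteq B^d$. By John's (1948) theorem, there are vectors with $\|u_j\|=|u_j|=1$ and probability weights with $\sum_jw_ju_ju_j^\top=I/d$. The Cauchy--Schwarz inequality gives $\sigma\le1/\sqrt d$.

To prove the claim, let $M$ be $c$-universal at $\epsilon$ and $\delta$-DP, where $\delta=\lambda\epsilon$. Let $H=L/\epsilon+2$, and let $W$ be a large cube. Let $\Gamma$ be a maximal set of points at pairwise distance at least one in the bounded region $W+HK$. For every pair in $\Gamma$ at distance at least $L/\epsilon$, apply the test from Lemma \ref{L:Sep}. The list of results is a $\delta$-DP mechanism with finitely many outputs. Apply Lemma \ref{L:Obliv} to it, and discard outputs of probability zero. For each such pair $z,z'$, the distributions $\bar M(\cdot|z)$ and $\bar M(\cdot|z')$ are at least $\frac12$ apart in total variation.

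Since $\lceil r\rceil\le2r$ for $r\ge1$, each function $\log\bar M(s|\cdot)$ is $2\delta$-Lipschitz on $\Gamma$ with respect to $\|\cdot\|$. Extend it to a $2\delta$-Lipschitz function $h_s$ on $\R^d$, and let
\[
\tilde M(s|x)=e^{h_s(x)}\Big/\sum_{s'}e^{h_{s'}(x)} .
\]
Then $\tilde M=\bar M$ on $\Gamma$, and each $\log\tilde M(s|\cdot)$ is $4\delta$-Lipschitz. So its gradient lies in $4\delta K^\circ$ almost everywhere, and $x\mapsto\tilde M(\cdot|x)$ is $2\delta$-Lipschitz in total variation.

For $x\in W$, the points $x$ and $x+Hu_j$ are each within distance one of $\Gamma$. Their distributions under $\tilde M$ are therefore at least $\frac12-4\delta$ apart. Let
\[
\chi_j(x)=\sum_s\tilde M(s|x)\,\big|\ip{\nabla\log\tilde M(s|x)}{u_j}\big| .
\]
For almost every $x\in W$, integrating along the segment gives
\[
\tfrac12-4\delta\le\tfrac12\int_0^H\chi_j(x+tu_j)\,dt .
\]
Almost everywhere, $\chi_j\le4\delta$ and $\sum_jw_j\chi_j\le4\delta\sigma$. Average the last display over $x\in W$, and over $j$ with weights $w_j$. As $W$ grows, the translations by $tu_j$ have a vanishing effect on these averages, because $\chi_j\le4\delta$. We obtain
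\[
\tfrac12-4\lambda\epsilon\le2H\delta\sigma=2\lambda\sigma(L+2\epsilon).
\]
Letting $\epsilon\to0$ proves the claim.
\end{pfof}

\begin{pfof}{Corollary \ref{C:Compose} (Composition)}
Each $y\in K^\circ$ has the form $(w_1y_1,\dots,w_ky_k)$, where $y_i\in K_i^\circ$, $w_i\ge0$, and $\sum_iw_i\le1$. Let $Z=(Z_1,\dots,Z_k)$ be the combined noise.

Under Gaussian privacy, $\ip yZ$ is normal with variance at most $\sum_iw_i^2/(3\mu)^2\le1/(3\mu)^2$. Under pure privacy, independence and Jensen's inequality give $Ee^{4\epsilon\ip yZ}\le\prod_i2^{w_i}\le2$. These are the only properties of the noise that were used to establish universality in Theorems \ref{T:Shape} and \ref{T:Pure}.
\end{pfof}

\end{document}
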